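\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\im}{im}

\title{Coherence of divided power algebras over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
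Nagpal and Snowden proved that the divided power algebra $\bD$ in one variable over a noetherian ring $\bk$ is coherent. We give a necessary and sufficient condition valid for every commutative ring: $\bD$ is coherent if and only if $\bk$ is coherent, finitely presented $\bk$-modules have torsion of finite exponent, and $(\bk\otimes\bQ)[y]$ is coherent. The analogous criterion holds for Gr\"obner-coherence. Both criteria extend to $q$-divided power algebras, and to all generalized divided power algebras satisfying a chain condition on primes. This condition cannot be dropped: we construct a graded-coherent, non-coherent generalized divided power algebra over a polynomial ring in countably many variables. For graded-coherence we obtain a criterion with no chain condition. These results settle the two problems on coherence posed by Nagpal and Snowden.
\end{abstract}

\maketitle
\tableofcontents

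\section{Introduction}

Fix a commutative ring $\bk$, and consider the divided power algebra
\[
\bD=\bigoplus_{n\ge 0}\bk x^{[n]},\qquad x^{[n]}x^{[m]}=\binom{n+m}{n}x^{[n+m]}.
\]
Nagpal and Snowden \cite[Theorem~1.1]{NS} showed that $\bD$ is coherent whenever $\bk$ is noetherian. The purpose of this paper is to determine exactly what is required of $\bk$.

\subsection{Summary of results}

Three finiteness properties of a graded ring are relevant. The ring is {\bf coherent} if its finitely generated ideals are finitely presented, and {\bf graded-coherent} if this holds for the homogeneous ones. It is {\bf Gr\"obner-coherent} if it is graded-coherent and, for each finitely generated ideal $I$, the ideal $\ini(I)$ generated by the top-degree components of the elements of $I$ is finitely generated. One has
\[
\text{Gr\"obner-coherent}\implies\text{coherent}\implies\text{graded-coherent},
\]
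and neither implication can be reversed \cite[\S 6]{NS2}. Polynomial rings $R[y]$ are graded by the degree in $y$.

\begin{theorem}\label{thm:classical}
Let $\bk$ be any commutative ring. The divided power algebra $\bD$ is coherent (resp.\ Gr\"obner-coherent) if and only if the following conditions hold:
\begin{enumerate}
\item The ring $\bk$ is coherent.
\item For each finitely generated ideal $\fa$, the torsion subgroup of $\bk/\fa$ has finite exponent.
\item The polynomial ring $(\bk\otimes\bQ)[y]$ is coherent (resp.\ Gr\"obner-coherent).
\end{enumerate}
\end{theorem}

Conditions (a) and (b) are known to characterize graded-coherence \cite[\S 4.5]{NS}. Thus the only further obstruction is the one that is present for polynomial rings in characteristic~$0$. That obstruction does occur: Soublin \cite{Soublin} found a coherent $\bQ$-algebra $\bk$ for which $\bk[y]$ is not coherent. The Gr\"obner case of the theorem answers \cite[\S 10, Problem~2]{NS} affirmatively.

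\subsection{Generalized divided power algebras}

We work in the following setting, introduced in \cite{NS}. A sequence $\pi_2,\pi_3,\ldots$ in $\bk$ is {\bf admissible} if $\pi_n$ and $\pi_m$ generate the unit ideal whenever neither of $n,m$ divides the other. We set $\pi_1=0$. The associated {\bf generalized divided power algebra} (GDPA) $\bD=\bD(\bk,\pi_\bullet)$ has a $\bk$-basis $\{x^{[n]}\}_{n\ge0}$, with
\[
x^{[n]}x^{[m]}=\Big(\prod_{d\ge2}\pi_d^{\lfloor (n+m)/d\rfloor-\lfloor n/d\rfloor-\lfloor m/d\rfloor}\Big)x^{[n+m]}.
\]
The classical algebra is obtained by taking $\pi_n=p$ when $n$ is a power of a prime $p$, and $\pi_n=1$ otherwise. The cyclotomic values $\pi_n=\Phi_n(q)$ give the $q$-divided power algebra, and $\pi_n=1$ gives the polynomial ring. Consider the conditions:
\begin{itemize}
\item[(A1)] The ring $\bk$ is coherent.
\item[(A2)] For each finitely generated ideal $\fa$ and each $h\ge1$, the ascending chain of ideals $(\fa:\pi_{h+1}\pi_{h+2}\cdots\pi_n)$, $n>h$, stabilizes.
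\end{itemize}

\begin{theorem}\label{thm:graded}
A GDPA over an arbitrary ring is graded-coherent if and only if it satisfies {\rm (A1)} and {\rm (A2)}.
\end{theorem}

The criterion in \cite[\S 4.5]{NS} concerns the simultaneous graded-coherence of all the ``$h$-transforms'' $\bD^{[h]}$. It also has a third condition, (A3), which requires certain quotients of these algebras to be graded-coherent. Theorem~\ref{thm:graded} shows that (A3) is redundant. It also answers \cite[\S 10, Problem~1]{NS}: if $\bD$ is graded-coherent then so is every $\bD^{[h]}$ (Corollary~\ref{cor:transform}).

For the other two properties we need the localizations
\[
\bk_h=\bk[\pi_n^{-1}: n>h]\qquad(h\ge1)
\]
and the following chain condition:
\begin{itemize}
\item[(N)] If $\fp_1\subset\fp_2\subset\cdots$ are primes of $\bk$, each containing $\pi_n$ for only finitely many $n$, then their union contains $\pi_n$ for only finitely many $n$.
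\end{itemize}
This holds if $\bk$ has finite Krull dimension, or if the $\pi_n$ lie in a noetherian subring of $\bk$. In particular, it holds for the classical and $q$-divided power algebras over \emph{every} ring.

\begin{theorem}\label{thm:main}
Let $\bD$ be a GDPA satisfying {\rm (N)}. Then $\bD$ is coherent (resp.\ Gr\"obner-coherent) if and only if {\rm (A1)} and {\rm (A2)} hold and $\bk_h[y]$ is coherent (resp.\ Gr\"obner-coherent) for all $h\ge1$. The ``only if'' direction holds without {\rm (N)}.
\end{theorem}

In view of Theorem~\ref{thm:graded}, one would hope to remove (N) too. This is impossible, even over a very well-behaved ring.

\begin{theorem}\label{thm:counter}
Let $\bk$ be the polynomial ring in countably many variables over a field. There is a GDPA over $\bk$ that is not coherent, although {\rm (A1)} and {\rm (A2)} hold and every $\bk_h[y]$ is Gr\"obner-coherent.
\end{theorem}

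We also determine when the classical divided power algebra in several variables is coherent (Corollary~\ref{cor:multi}).

\subsection{Method and relation to previous work}

The proof of the noetherian case in \cite[\S 4.2]{NS} uses noetherian induction to reach a domain, and then the fact that ideals become principal over the fraction field. Some non-noetherian cases are deduced there by taking flat limits or by localizing. Neither step of that proof is available in general.

Instead, we pass to a Veronese subalgebra and apply Higman's linearization trick \cite{Higman}. This replaces an arbitrary matrix over $\bD$ by a pencil $A+Bx^{[1]}$, with $A$ and $B$ defined over $\bk$. We then restrict the pencil to a finitely generated $\bk$-module containing the coefficients of its kernel. (Over a field, such coefficient spaces are familiar from the theory of Wong sequences \cite{Wong}.) The cokernel of the restricted pencil is killed by a product of $\pi_n$'s, which lets us pass to a quotient of $\bk$, as in \cite{NS}. The structure of the Veronese subalgebras is taken from \cite{NS}, and our handling of degree bounds follows \cite{NS2}. We do not use the coherence theorems of \cite{NS}.

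\subsection{Notation and terminology}

Rings are commutative, and unadorned tensor products of modules are over the coefficient ring. We write $W[c]$ for the kernel of $c$ on $W$. The degree of an inhomogeneous element is that of its top component, and $\deg 0=-\infty$. In a GDPA we put $x=x^{[1]}$ and $a(n)=\prod_{d\mid n,\,d>1}\pi_d$, so that
\[
x\cdot x^{[n-1]}=a(n)x^{[n]}.
\]
In particular, if $\pi_2,\ldots,\pi_e$ are units then $x^{[n]}$ is a unit multiple of $x^n$ for $n\le e$.

\subsection{Outline}

Sections \ref{s:prelim} and \ref{s:pencil} contain preliminary reductions. Theorems \ref{thm:graded}, \ref{thm:main} and \ref{thm:counter} are proved in \S\ref{s:graded}, \S\ref{s:coh} and \S\ref{s:counter}. We specialize to the classical algebra in \S\ref{s:classical}, and \S\ref{s:prob} records what remains open.

\section{Torsion and Veronese subalgebras}\label{s:prelim}

\subsection{Bounded torsion}

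The letters $F,G,H$ denote finite subsets of $\{2,3,\ldots\}$, and $\pi_G=\prod_{n\in G}\pi_n$. For a $\bk$-module $W$, let $T_F(W)$ be the directed union of the submodules $W[\pi_G]$ with $G$ disjoint from $F$. We call $T_F(W)$ {\bf bounded} if it equals one of these submodules. Thus (A2) says that $T_F(\bk/\fa)$ is bounded for all $F$ of the form $\{2,\ldots,h\}$.

\begin{lemma}\label{lem:torsion}
Let $W$ be a $\bk$-module.
\begin{enumerate}
\item If $F\subset F'$ and $T_{F'}(W)$ is bounded, then $T_F(W)$ is bounded.
\item If $T_F(W)$ is bounded, then $\pi_n$ acts injectively on $W/T_F(W)$ for $n\gg0$.
\item If {\rm (A1)} and {\rm (A2)} hold and $W$ is finitely presented, then $T_F(W)$ is bounded and finitely presented, for every $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This follows from the inclusion $\pi_{F'\setminus F}T_F(W)\subset T_{F'}(W)$.

(b) Write $T_F(W)=W[\pi_G]$ with $G$ disjoint from $F$. For $n\ge 2$ outside $F\cup G$ we have $W[\pi_n\pi_G]=W[\pi_G]$, which is the claim.

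(c) For cyclic $W$, boundedness follows from (a). As $\bk$ is coherent, $W$ has a finite filtration with finitely presented cyclic quotients. So suppose that $W'\subset W$ and that boundedness is known for $W'$ and $W/W'$, for all $F$. Choose $G$ disjoint from $F$ such that $\pi_G$ kills $T_F(W/W')$. Then $\pi_GT_F(W)\subset T_{F\cup G}(W')$, and the latter is killed by some $\pi_H$ with $H$ disjoint from $F\cup G$. Hence $T_F(W)=W[\pi_{G\cup H}]$. This module is finitely presented by (A1).
\end{proof}

\begin{remark}\label{rmk:transform}
The $h$-transform $\bD^{[h]}$ is the GDPA attached to a sequence $\pi^{[h]}_\bullet$ for which $a(n)$ is replaced by $a^{[h]}(n)=\prod_{d\mid hn,\,d\nmid h}\pi_d$, and one has $(\pi^{[h]}_\bullet)^{[h']}=\pi^{[hh']}_\bullet$ \cite[\S\S 2.4--2.5]{NS}. The condition called (A2) in \cite{NS} asks that, for every $h$, the union of the modules $(\bk/\fa)[a^{[h]}(n)]$ be one of them. This union is $T_F(\bk/\fa)$, where $F$ is the set of divisors $d>1$ of $h$. By Lemma~\ref{lem:torsion}(a), the two versions of (A2) are equivalent. It follows that (A2) is inherited by $h$-transforms.
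\end{remark}

\subsection{Charts}

We use the following facts from \cite[\S 2.5, \S 3.3]{NS}.

\begin{proposition}\label{prop:veronese}
Suppose that $\pi_h$ lies in the Jacobson radical of $\bk$.
\begin{enumerate}
\item The element $\pi_n$ is a unit unless $n\mid h$ or $h\mid n$.
\item For $0\le i<h$ and $j\ge0$, the product $x^{[i]}x^{[hj]}$ is a unit multiple of $x^{[i+hj]}$. Thus $\bD$ is free over $\bD^{(h)}=\bigoplus_j\bk x^{[hj]}$, with basis $x^{[0]},\ldots,x^{[h-1]}$.
\item After dividing degrees by $h$, the algebra $\bD^{(h)}$ is isomorphic to the GDPA of the sequence $\pi'_n=\pi_{hn}$, $n\ge2$.
\end{enumerate}
\end{proposition}

Fix $N\ge1$. Given a subset $E\subset\{2,\ldots,N\}$, first invert the $\pi_n$ with $2\le n\le N$ and $n\notin E$. In the resulting ring, invert all elements congruent to $1$ modulo the ideal $(\pi_n)_{n\in E}$. Call the result $\bk'$, and put $h=\max(E\cup\{1\})$. The $\pi_n$ with $n\in E\cup\{1\}$ lie in the Jacobson radical of $\bk'$, and $\pi_n$ is a unit of $\bk'$ for $h<n\le N$. Let $\bD'=\bD(\bk',\pi'_\bullet)$ be the GDPA obtained from $(\bD\otimes\bk')^{(h)}$. We call $(\bk',h,\bD')$ a {\bf chart} of level $N$.

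There are finitely many charts of level $N$. A prime $\fp$ of $\bk$ survives in the chart for which $E$ consists of the indices with $\pi_n\in\fp$. Hence the product of the rings $\bk'$ is faithfully flat over $\bk$.

Conditions (A1) and (A2) pass to localizations of $\bk$ and to quotients by finitely generated ideals. They also pass to charts, since $\pi'_{j+1}\cdots\pi'_n$ is a unit multiple of $\pi_{hj+1}\pi_{hj+2}\cdots\pi_{hn}$ for $j\ge1$.

\begin{lemma}\label{lem:chart}
Let $d\ge1$, let $(\bk',h,\bD')$ be a chart of level $N\ge2d$, and put $e=\lceil d/h\rceil$. Then $\pi'_2,\ldots,\pi'_e$ are units. If $f\in\bD$ has degree at most $d$, then multiplication by $f$ on $\bD\otimes\bk'$ is given, in the basis $x^{[0]},\ldots,x^{[h-1]}$, by a matrix over $\bD'$ with entries of degree at most $e$.
\end{lemma}

\begin{proof}
If $e\ge2$ then $h<d$, so $h<hn<d+h\le N$ for $2\le n\le e$. This gives the first claim. The second holds because $\lfloor(d+h-1)/h\rfloor=e$.
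\end{proof}

\section{Pencils}\label{s:pencil}

\subsection{Tame maps}

Let $V$ and $W$ be finitely presented $\bk$-modules, and let $\varphi\colon V\otimes\bD\to W\otimes\bD$ be $\bD$-linear, but not necessarily homogeneous. Its image is finitely presented if and only if its kernel is finitely generated. We call $\varphi$ {\bf tame} if there is a $\delta\ge0$ such that
\begin{equation}\label{eq:tame}
\im(\varphi)\cap(W\otimes\bD)_{\le n}\subset\varphi\big((V\otimes\bD)_{\le n+\delta}\big)\qquad\text{for all }n.
\end{equation}
This condition, which appears in \cite[\S 3]{NS2}, depends only on $\im(\varphi)$. Indeed, we may replace $V$ by a finite free module surjecting onto it. Two maps with the same image then factor through each other by matrices over $\bD$, and a matrix raises degrees by a bounded amount. We may therefore speak of tame finitely generated submodules of $W\otimes\bD$.

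Finite generation of $\ker(\varphi)$ and the inclusions \eqref{eq:tame} are preserved by flat extensions of $\bk$, and descend along faithfully flat ones.

\subsection{Linearization}

A {\bf pencil} is a map of the form $\varphi=A+Bx$, where $A,B\colon V\to W$ are $\bk$-linear. Explicitly, with $v_{-1}=0$,
\begin{equation}\label{eq:pencil}
\varphi\Big(\sum_n v_nx^{[n]}\Big)=\sum_n\big(Av_n+a(n)Bv_{n-1}\big)x^{[n]}.
\end{equation}

\begin{lemma}[Higman's trick]\label{lem:higman}
Let $\varphi$ be a matrix over $\bD$ whose entries are polynomials in $x$. After adding an identity block and multiplying on both sides by invertible matrices, $\varphi$ becomes a pencil.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_0+Cx^m$, where $C$ is constant and $\varphi_0$ is a polynomial of degree less than $m$. Row and column operations transform
\[
\begin{pmatrix}\varphi&0\\0&1\end{pmatrix}\quad\text{into}\quad\begin{pmatrix}\varphi_0&-Cx^{m-1}\\x&1\end{pmatrix}.
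\]
For $m\ge2$ this lowers the degree, and we conclude by induction.
\end{proof}

\subsection{Pencils with torsion target}

\begin{proposition}\label{prop:block}
Let $\bk$ be coherent and let $\varphi\colon V\otimes\bD\to W\otimes\bD$ be a pencil. If $a(n)W=0$ for some $n\ge1$, then $\varphi$ is tame and has finitely generated kernel.
\end{proposition}

\begin{proof}
We may replace $\bk$ by the coefficient ring of a chart of level $n$. Then each $\pi_d$ with $d\le n$ is a unit or lies in the Jacobson radical. Let $m$ be the largest divisor of $n$ with $\pi_m$ in the radical. By Proposition~\ref{prop:veronese}(a), $a(n)$ is a unit multiple of $a(m)$. Hence $a(jm)W=0$ for all $j\ge1$.

Decompose $V\otimes\bD$ and $W\otimes\bD$ into blocks, the $j$th block consisting of the degrees in $[jm,(j+1)m)$. By \eqref{eq:pencil}, $\varphi$ respects these decompositions, so it is tame with $\delta=m$. By Proposition~\ref{prop:veronese}(b), multiplication by $x^{[jm]}$ maps the $0$th block isomorphically onto the $j$th, in both source and target. It also commutes with $\varphi$. Thus $\ker(\varphi)$ is generated by its $0$th block, which is a finitely generated $\bk$-module since $\bk$ is coherent.
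\end{proof}

\section{Graded-coherence}\label{s:graded}

In this section we prove Theorem~\ref{thm:graded}. The forward implication of the next lemma is essentially the argument for the necessity of (A2) in \cite[\S 4.5]{NS}.

\begin{lemma}\label{lem:kerx}
Let $\bk$ be coherent and let $W$ be finitely presented. The kernel of $x$ on $W\otimes\bD$ is finitely generated if and only if $T_\emptyset(W)$ is bounded.
\end{lemma}

\begin{proof}
The kernel is $\bigoplus_{n\ge1}W[a(n)]\,x^{[n-1]}$, and $T=T_\emptyset(W)$ is the directed union of the $W[a(n)]$. If the kernel is finitely generated, then the coefficients of its generators span $T$, so $T$ is bounded. Conversely, if $T=W[a(n)]$ then $T$ is finitely presented, and the kernel in question is that of the pencil $x$ on $T\otimes\bD$. Now apply Proposition~\ref{prop:block}.
\end{proof}

\begin{lemma}\label{lem:ideal}
Assume {\rm (A1)} and {\rm (A2)}, and suppose that $\pi_2,\ldots,\pi_e$ are units. Then an ideal $J$ generated by finitely many homogeneous elements of degree at most $e$ is finitely presented.
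\end{lemma}

\begin{proof}
We can write $J=\sum_{i=0}^e\fa_ix^i\bD$, where $\fa_0\subset\cdots\subset\fa_e$ are finitely generated ideals of $\bk$. We use induction on $e$. The module $\fa_0\bD=\fa_0\otimes\bD$ is finitely presented. This settles the case $e=0$, and for $e>0$ it allows us to pass to $\bk/\fa_0$ and assume $\fa_0=0$. Then $J=xJ'$, where $J'=\sum_{i=1}^e\fa_ix^{i-1}\bD$ is finitely presented by induction. It remains to see that $J'[x]$ is finitely generated. We show that it equals $(\fa_e\bD)[x]$, so that Lemmas~\ref{lem:torsion}(c) and~\ref{lem:kerx} apply.

Since $J'\subset\fa_e\bD$, we must show that $wx^{[n-1]}\in J'$ whenever $0\ne w\in\fa_e$ and $a(n)w=0$. Note that $n>e$. For $0<j<e$, the elements $a(n)$ and $a(n-j)$ generate the unit ideal. Otherwise some maximal ideal would contain $\pi_m$ and $\pi_{m'}$, with $m,m'\ge2$, $m\mid n$ and $m'\mid n-j$. By admissibility $\min(m,m')$ would divide $j$, which is impossible as $\pi_2,\ldots,\pi_e$ are units. Consequently $b=a(n-1)\cdots a(n-e+1)$ is invertible modulo $a(n)$, and so $w\in b\fa_e$. As $x^{e-1}x^{[n-e]}=bx^{[n-1]}$, we obtain $wx^{[n-1]}\in\fa_ex^{e-1}\bD\subset J'$.
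\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Assume (A1) and (A2), and let $I$ be an ideal generated by finitely many homogeneous elements of degree at most $d$, where $d\ge1$. It suffices to show that $I\otimes\bk'$ is finitely presented for each chart $(\bk',h,\bD')$ of level $2d$. Separating degrees modulo $h$ gives $I\otimes\bk'=\bigoplus_{i<h}x^{[i]}J_i$, where the $J_i$ are finitely generated homogeneous ideals of $\bD'$. By Lemmas~\ref{lem:chart} and~\ref{lem:ideal}, each $J_i$ is finitely presented. Thus $I\otimes\bk'$ is finitely presented over $\bD'$, and hence over the finite $\bD'$-algebra $\bD\otimes\bk'$.

Conversely, suppose that $\bD$ is graded-coherent, and let $\fa\subset\bk$ be a finitely generated ideal. Then $\fa=\fa\bD\otimes_\bD\bk$ is finitely presented, so (A1) holds. Fix $N\ge1$ and a chart $(\bk',h,\bD')$ of level $N$. The kernel of $x^{[h]}$ on $\bD/\fa\bD$ is finitely generated, so its extension to $\bk'$ is finitely generated over $\bD'$. The kernel of $x^{[h]}$ on $\bD'/\fa\bD'$ is a direct summand of this module. Since $x^{[h]}$ spans the degree one piece of $\bD'$, Lemma~\ref{lem:kerx} shows that the chain $(\fa\bk':\pi'_2\cdots\pi'_n)$ stabilizes. For large $n$, the product $\pi'_2\cdots\pi'_n$ is a unit multiple of $\pi_{N+1}\pi_{N+2}\cdots\pi_{hn}$. So the chain $(\fa:\pi_{N+1}\cdots\pi_n)$ stabilizes on each of the finitely many charts, and therefore stabilizes. This is (A2).
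\end{proof}

Together with Remark~\ref{rmk:transform}, the theorem gives:

\begin{corollary}\label{cor:transform}
If $\bD$ is graded-coherent, then so is $\bD^{[h]}$ for every $h\ge1$.
\end{corollary}

\section{Coherence and Gr\"obner-coherence}\label{s:coh}

\subsection{Overview}

We prove the two cases of Theorem~\ref{thm:main} together. Let $\cP$ stand for either ``coherent'' or ``Gr\"obner-coherent,'' and consider the condition
\begin{itemize}
\item[(B)] The ring $\bk_h[y]$ is $\cP$ for every $h\ge1$.
\end{itemize}
By Theorem~\ref{thm:graded}, both sides of Theorem~\ref{thm:main} imply (A1) and (A2). \emph{We assume these two conditions throughout the section.} All GDPA's that occur are then graded-coherent.

After some formalities in \S\ref{ss:good}, we give two ways of replacing a counterexample by a quotient. The first makes almost all $\pi_n$ non-zero-divisors (Proposition~\ref{prop:regular}). The second kills some $\pi_n$ with $n$ as large as we like (Proposition~\ref{prop:key}). Alternating between them produces a chain of primes that violates (N).

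\subsection{Good modules}\label{ss:good}

Let $W$ be a finitely presented $\bk$-module. We call a finitely generated submodule of $W\otimes\bD$ {\bf good} if it is finitely presented and, in the Gr\"obner case, also tame. A map $V\otimes\bD\to W\otimes\bD$ is {\bf good} if its image is. The $\bk$-module $W$ is {\bf good} if all finitely generated submodules of $W\otimes\bD$ are.

\begin{lemma}\label{lem:good}
If $\bD$ is $\cP$, then every finitely presented $\bk$-module is good. If $\bk$ is good, then $\bD$ is $\cP$.
\end{lemma}

\begin{proof}
Only the Gr\"obner case needs comment. Over a Gr\"obner-coherent ring, a finitely generated submodule of a finitely presented graded module is finitely presented and has a finite Gr\"obner basis \cite[\S 4]{NS2}. Division by this basis shows that the submodule is tame.

Conversely, let $I=(f_1,\ldots,f_r)$ be a tame ideal, with constant $\delta$ and with $\deg f_i\le d$. We must show that $\ini(I)$ is finitely generated (compare \cite[\S 3]{NS2}). Let $f_{i,j}$ be the degree $j$ component of $f_i$, and let $\bD(\ell)$ be the shift with $\bD(\ell)_n=\bD_{n+\ell}$. Consider the homogeneous maps
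\[
\theta_m\colon\bigoplus_{i=1}^r\bigoplus_{\ell=-d}^{\delta}\bD(\ell)\to\bD(m),\qquad(c_{i,\ell})\mapsto\sum_{i,\ell}c_{i,\ell}f_{i,m-\ell}.
\]
If $c_i$ has degree at most $n+\delta$ and $c_{i,\ell}$ is its component of degree $n+\ell$, then for $m\ge0$ the map $\theta_m$ computes the degree $n+m$ component of $\sum c_if_i$. Tameness thus gives $\ini(I)=\theta_0\big(\bigcap_{m=1}^{d+\delta}\ker\theta_m\big)$, which is finitely generated by graded-coherence.
\end{proof}

The next argument is the one used for extensions in \cite[\S 4]{NS2}.

\begin{lemma}\label{lem:ext}
Let $W'\subset W$ be finitely presented, and let $J\subset W\otimes\bD$ be finitely generated. Suppose that the image $\bar J$ of $J$ in $(W/W')\otimes\bD$ is good. Then $J'=J\cap(W'\otimes\bD)$ is finitely generated, and if $J'$ is good then so is $J$. In particular, an extension of good $\bk$-modules is good.
\end{lemma}

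\begin{proof}
The finiteness assertions follow from the exact sequence $0\to J'\to J\to\bar J\to0$. For tameness, let $f_i$ generate $J$ and let $f\in J$. Since $\bar J$ is tame, we can write $f=\sum c_if_i+f'$, where $f'\in J'$ and the $\deg c_i$ exceed $\deg f$ by at most a constant. The same kind of bound then holds for $\deg f'$, and we apply the tameness of $J'$ to $f'$.
\end{proof}

\begin{lemma}\label{lem:perm}
Let $N\ge1$.
\begin{enumerate}
\item For a finitely generated ideal $\fa$, the module $\bk/\fa$ is good if and only if $\bD/\fa\bD$ is $\cP$. In this case every finitely presented $\bk/\fa$-module is good.
\item A map is good if and only if, on every chart of level $N$, it is good as a map of $\bD'$-modules.
\item Property $\cP$ is preserved by localizing $\bk$. Moreover, $\bD$ is $\cP$ if and only if $\bD'$ is $\cP$ for every chart of level $N$.
\item If $\pi_n$ is a unit for all $n>N$, then $\bD$ is $\cP$ if and only if $\bk[y]$ is $\cP$.
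\end{enumerate}
\end{lemma}

\begin{proof}
(a) For modules killed by $\fa$, goodness over $\bD$ and over $\bD/\fa\bD$ are the same. Apply Lemma~\ref{lem:good}.

(b) By flat descent, goodness can be checked over the rings $\bD\otimes\bk'$. Restriction to $\bD'$ does not affect finite generation of the kernel. It turns $W\otimes\bD\otimes\bk'$ into $(W\otimes\bk')^{\oplus h}\otimes_{\bk'}\bD'$ and replaces the degree $n$ by $\lfloor n/h\rfloor$, so it does not affect tameness either.

(c) A matrix over a localization is a unit multiple of a matrix defined over $\bD$, which gives the first claim. If every $\bD'$ is $\cP$, then so is $\bD$, by (b). Conversely, suppose that $\bD$ is $\cP$, and let $\psi$ be a matrix over $\bD'$. It is good when regarded as a matrix over $\bD\otimes\bk'$. Restricting back to $\bD'$ gives a direct sum of $h$ copies of $\psi$, so $\psi$ is good.

(d) Here $\bD'\cong\bk'[y]$ for every chart of level $N$. By localization and flat descent, $\bk[y]$ is $\cP$ if and only if all the $\bk'[y]$ are. Now use (c).
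\end{proof}

By (d), condition (B) says that $\bD\otimes\bk_h$ is $\cP$ for every $h$. By (c), it is therefore necessary for $\bD$ to be $\cP$. Condition (B) passes to quotients of $\bk$ by finitely generated ideals, by (a). It also passes to charts, since $\bk'[(\pi'_n)^{-1}:n>j]$ is a localization of $\bk_{hj}$.

\begin{lemma}\label{lem:reduce}
Suppose that $\bk$ is not good. For every sufficiently large $N$, there is a chart of level $N$ and a pencil between finite free $\bD'$-modules that is not good.
\end{lemma}

\begin{proof}
Choose a matrix over $\bD$ that is not good, with entries of degree at most $d$, where $d\ge1$. Let $N\ge2d$. By Lemma~\ref{lem:perm}(b), its restriction to some chart is not good. By Lemma~\ref{lem:chart}, the entries of this restriction are polynomials in the degree one generator of $\bD'$. The operations in Lemma~\ref{lem:higman} do not affect goodness, since a matrix and its inverse raise degrees by a bounded amount.
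\end{proof}

\subsection{Removing torsion}

\begin{proposition}\label{prop:regular}
Suppose that $\bk$ is not good. Then there is a finitely generated ideal $\fa$ such that $\bk/\fa$ is not good and $\pi_n$ is a non-zero-divisor on $\bk/\fa$ for $n\gg0$.
\end{proposition}

\begin{proof}
Choose a chart $(\bk',h,\bD')$ and a pencil $\varphi\colon V\otimes\bD'\to W\otimes\bD'$ as in Lemma~\ref{lem:reduce}. Put $F=\{2,\ldots,h\}$ and $\fa=T_F(\bk)$. By Lemma~\ref{lem:torsion}, $\fa$ is finitely generated, $\pi_n$ acts injectively on $\bk/\fa$ for $n\gg0$, and $\fa$ is the annihilator of $c=\pi_G$ for some $G$ disjoint from $F$.

For $n\in G$, the image of $\pi_n$ in $\bk'$ is either a unit or equal to $\pi'_{n/h}$, with $n/h\ge2$. Hence $c$ is a unit times a product of $\pi'_j$ with distinct indices $j\ge 2$, and so it divides $\prod_{j\mid m,\,j>1}\pi'_j$ for some $m$. By Proposition~\ref{prop:block}, the pencil $V\otimes\bD'\to(W/cW)\otimes\bD'$ is good. By Lemma~\ref{lem:ext}, the $\bk'$-module $cW$ is not good for $\bD'$. As $cW$ is killed by $\fa$, the ring $\bD'/\fa\bD'$ is not $\cP$. This ring belongs to a chart of $\bD/\fa\bD$, so $\bk/\fa$ is not good, by Lemma~\ref{lem:perm}(a) and (c).
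\end{proof}

\subsection{The coefficient module}

The main step of the proof is the following.

\begin{proposition}\label{prop:key}
Assume {\rm (B)}. If $\bk/(\pi_n)$ is good for all $n\gg0$, then $\bk$ is good.
\end{proposition}

Let $\varphi=A+Bx\colon V\otimes\bD\to W\otimes\bD$ be a pencil. For $v=\sum v_ix^{[i]}\in V\otimes\bD$ and $n\ge0$, call the pair $(v,n)$ {\bf relevant} if
\[
\varphi(v)=0\quad\text{(in the coherent case)},\qquad\deg\varphi(v)\le n\quad\text{(in the Gr\"obner case)}.
\]
If $(v,n)$ is relevant then so is $(v,n+1)$. The {\bf coefficient module} $U\subset V$ of $\varphi$ is the $\bk$-span of the elements $v_n$, over all relevant pairs $(v,n)$. Its formation commutes with localization of $\bk$.

\begin{lemma}\label{lem:surj}
If $\pi_n$ is a unit for all $n\ge2$, then $BU\subset AU$ and $\varphi(U\otimes\bD)=AU\otimes\bD$.
\end{lemma}

\begin{proof}
We may use the basis $x^n$ in place of $x^{[n]}$, as this does not change $U$. Let $(v,n)$ be relevant, with $v=\sum v_ix^i$. Then $Av_{i+1}+Bv_i=0$ for all $i\ge n$. Hence $Bv_n=-Av_{n+1}\in AU$ and
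\[
\varphi\Big(\sum_{i\ge n}v_ix^{i-n}\Big)=Av_n.
\]
The sum on the left belongs to $U\otimes\bD$, and the result follows.
\end{proof}

\begin{lemma}\label{lem:Ufg}
If $\pi_n$ is a unit for all $n\gg0$ and $\varphi$ is good, then $U$ is finitely generated.
\end{lemma}

\begin{proof}
The span $U'$ of the coefficients of the elements of $\ker(\varphi)$ is finitely generated, since the coefficients of a set of generators already span it. This settles the coherent case.

In the Gr\"obner case, take $\delta$ as in \eqref{eq:tame}. For $n\ge0$, let $U_n$ be the set of $w_0\in V$ that extend to a solution of
\[
Aw_i+a(n+i)Bw_{i-1}=0\quad(1\le i\le\delta+1),\qquad w_{\delta+1}=0.
\]
This module is finitely generated since $\bk$ is coherent. It is contained in $U$ because $(\sum w_ix^{[n+i]},n)$ is relevant. If $(v,n)$ is any relevant pair, then $v$ is the sum of an element of $\ker(\varphi)$ and an element of degree at most $n+\delta$, so $v_n\in U'+U_n$. Thus $U=U'+\sum_nU_n$.

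Multiplying the elements $a(n+i)$ by units does not change $U_n$, as one sees by rescaling $w_1,w_2,\ldots$ in turn. By hypothesis, the sequence $a(n)$ is periodic up to units. There are therefore only finitely many distinct $U_n$.
\end{proof}

The submodule of a finitely presented module consisting of the elements killed by products of \emph{powers} of the $\pi_n$ need not be finitely generated, even under (A2). The next lemma gets around this by using (B) at two values of $h$. Let $S$ be the multiplicative set generated by the $\pi_n$ with $n\ge2$, so that $S^{-1}\bk=\bk_1$.

\begin{lemma}\label{lem:hull}
Assume {\rm (B)}. There is a finitely generated submodule $\widetilde V\subset V$ containing $U$ such that $S^{-1}\widetilde V=S^{-1}U$.
\end{lemma}

\begin{proof}
Each ring $\bD\otimes\bk_h$ is $\cP$, so $U\otimes\bk_h$ is finitely generated over $\bk_h$ for every $h$, by Lemma~\ref{lem:Ufg}. Taking $h=1$, we find a finitely generated $V_0\subset U$ with $S^{-1}V_0=S^{-1}U$. Define $V_1$ by $V_1/V_0=T_\emptyset(V/V_0)$. Then $S^{-1}V_1=S^{-1}U$. By Lemma~\ref{lem:torsion}, $V_1$ is finitely generated, and there is an $h$ such that $\pi_n$ acts injectively on $Q=V/V_1$ for all $n>h$. Thus $Q$ embeds in $Q\otimes\bk_h$.

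Let $\bar U$ be the image of $U$ in $Q$. The $\bk_h$-module $\bar U\otimes\bk_h$ is finitely generated and vanishes after inverting $S$, so it is killed by a single $s\in S$. Hence $s\bar U=0$. Define $\widetilde V$ by $\widetilde V/V_1=Q[s]$. It is finitely generated since $\bk$ is coherent, and it has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Suppose that $\bk$ is not good. Apply Lemma~\ref{lem:reduce} with $N$ so large that $\bk/(\pi_n)$ is good for $n>N$. On the resulting chart, $\bD'/\pi'_n\bD'$ is $\cP$ for every $n\ge2$: it is zero if $hn\le N$, and otherwise Lemma~\ref{lem:perm} applies. Replacing $\bD$ by $\bD'$, we may thus assume that $\bk/(\pi_n)$ is good for \emph{all} $n\ge2$. We obtain a contradiction by showing that every pencil $\varphi=A+Bx$ is good.

Take $\widetilde V$ as in Lemma~\ref{lem:hull}, put $\widetilde W=A\widetilde V+B\widetilde V$, and let
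\[
\widetilde\varphi\colon\widetilde V\otimes\bD\to\widetilde W\otimes\bD
\]
be the restriction of $\varphi$. Both $\widetilde V$ and $\widetilde W$ are finitely presented. By Lemma~\ref{lem:surj}, $\widetilde\varphi$ becomes surjective after inverting $S$. Its image therefore contains $c\widetilde W\otimes\bD$ for some $c\in S$. The module $\widetilde W/c\widetilde W$ has a finite filtration whose quotients are finitely presented and each killed by some $\pi_n$ with $n\ge2$, so it is good. Also, $c\widetilde W\otimes\bD$ is a good submodule of itself. By Lemma~\ref{lem:ext}, $\widetilde\varphi$ is good.

Since $U\subset\widetilde V$, we have $\ker(\varphi)=\ker(\widetilde\varphi)$, so $\ker(\varphi)$ is finitely generated. This completes the coherent case.

In the Gr\"obner case, let $\delta$ be a tameness constant for $\widetilde\varphi$, and suppose that $\deg\varphi(v)\le n$. Write $v=v^-+v^+$, where $v^-$ is supported in degrees $<n$ and $v^+$ in degrees $\ge n$. Then $v^+\in U\otimes\bD$, and $\widetilde\varphi(v^+)=\varphi(v)-\varphi(v^-)$ has degree at most $n$. Hence $\widetilde\varphi(v^+)=\widetilde\varphi(w)$ for some $w$ of degree at most $n+\delta$, and $\varphi(v)=\varphi(v^-+w)$. So $\varphi$ is tame.
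\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The necessity of (A1), (A2) and (B) has been shown, without using (N). Suppose that these conditions hold but that $\bD$ is not $\cP$, so that $\bk$ is not good. We construct finitely generated ideals $\fa_1\subset\fa_2\subset\cdots$, integers $h_i$, and integers $n_1<n_2<\cdots$ such that:
\begin{itemize}
\item $\bk/\fa_i$ is not good, and in particular is non-zero;
\item $\pi_n$ is a non-zero-divisor on $\bk/\fa_i$ for all $n>h_i$;
\item $\pi_{n_i}\in\fa_{i+1}$.
\end{itemize}
Proposition~\ref{prop:regular} provides $\fa_1$ and $h_1$. Given $\fa_i$, Proposition~\ref{prop:key} applied to $\bk/\fa_i$ provides arbitrarily large $n_i$ for which $\bk/(\fa_i,\pi_{n_i})$ is not good. Applying Proposition~\ref{prop:regular} to this ring gives $\fa_{i+1}$ and $h_{i+1}$.

Let $X_i$ be the set of primes that contain $\fa_i$ and contain no $\pi_n$ with $n>h_i$. Minimal primes consist of zero-divisors, so $X_i$ contains every prime minimal over $\fa_i$. Hence $X_i$ is non-empty, and each member of $X_{i+1}$ contains a member of $X_i$.

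Identify primes with their characteristic functions. Then $X_i$ is a closed subset of the compact space $\{0,1\}^\bk$. For each $r$, the sequences $(\fp_i)\in\prod_iX_i$ with $\fp_1\subset\cdots\subset\fp_r$ form a non-empty closed set. By compactness there is an infinite chain $\fp_1\subset\fp_2\subset\cdots$ with $\fp_i\in X_i$. Each $\fp_i$ contains $\pi_n$ for only finitely many $n$, while the union contains every $\pi_{n_i}$. Thus (N) fails.
\end{proof}

\section{A counterexample}\label{s:counter}

\subsection{The construction}

We now prove Theorem~\ref{thm:counter}. Let $\bF$ be a field and let $\bk=\bF[u_0,v_0,u_1,v_1,\ldots]$. Put
\[
\tau(u,v;s,t)=u^{10}t^5+u^9v\,s^{11}+u^8v^2s^5t^5+u^7v^3t^{11}-u^6v^4+u^4v^6.
\]
For $n\ge0$ define $\pi_{2^{n+1}}=\tau_n=\tau(u_n,v_n;u_{n+1},v_{n+1})$, and let $\pi_m=1$ if $m$ is not a power of $2$. This sequence is admissible. The resulting GDPA $\bD$ is a domain, since it embeds in the polynomial ring over the fraction field of $\bk$. Put $y_n=x^{[2^n]}$. The square-free monomials in the $y_n$ form a $\bk$-basis of $\bD$, and
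\[
y_n^2=\tau_ny_{n+1}.
\]

\begin{lemma}\label{lem:hyp}
Conditions {\rm (A1)} and {\rm (A2)} hold, and every $\bk_h[y]$ is Gr\"obner-coherent.
\end{lemma}

\begin{proof}
The rings $\bk$ and $\bk[y]$ are direct limits of noetherian rings along flat maps. So $\bk$ is coherent and $\bk[y]$ is Gr\"obner-coherent \cite[Proposition~5.3]{NS2}. The same follows for $\bk_h[y]$ by Lemma~\ref{lem:perm}(c). If $\fa$ is finitely generated, then for $n\gg0$ the element $\tau_n$ is a non-zero polynomial over $\bF$ in variables that do not occur in the generators of $\fa$. It is then a non-zero-divisor on $\bk/\fa$, which gives (A2).
\end{proof}

\subsection{Failure of coherence}

The polynomial $\tau$ is chosen so that a certain annihilator in $\bD$ surjects onto a copy of itself with all indices shifted by one.

For $n\le m\le\infty$, let $R_{n,m}\subset\bD$ be the $\bF$-subalgebra generated by the $u_i$, $v_i$ and $y_i$ with $n\le i\le m$. Thus $R_{0,\infty}=\bD$, and $R_{m,m}=\bF[u_m,v_m,y_m]$ is a polynomial ring. For $n<m$, the ring $R_{n,m}$ is free over $\bF[u_n,v_n]\otimes_\bF R_{n+1,m}$ with basis $1,y_n$. Put
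\[
\bar R_{n,m}=R_{n,m}/(u_n^{11},\,u_n^5v_n^5,\,v_n^{11}),
\]
and let $H_{n,m}$ be the annihilator of $v_n^5-y_n$ in $\bar R_{n,m}$. Note that $H_{m,m}=0$.

Let $\Lambda_n=\bF[u_n,v_n]/(u_n^{11},u_n^5v_n^5,v_n^{11})$, with its usual grading. Its degree $14$ piece has basis $u_n^{10}v_n^4$, $u_n^4v_n^{10}$, and its higher pieces vanish. For $n<m$, an element of $\bar R_{n,m}$ is uniquely of the form $f+gy_n$ with $f,g\in\Lambda_n\otimes_\bF R_{n+1,m}$. Define
\[
\rho_n\colon\bar R_{n,m}\to\bar R_{n+1,m}
\]
by sending $f+gy_n$ to the class of the coefficient of the monomial $v_n^4$ in $g$. This map is $R_{n+1,m}$-linear and is compatible with increasing $m$.

\begin{lemma}\label{lem:shift}
For $n<m\le\infty$, we have $H_{n,m}\ne0$ and $\rho_n(H_{n,m})=H_{n+1,m}$.
\end{lemma}

\begin{proof}
Write $u,v,s,t,z$ for $u_n,v_n,u_{n+1},v_{n+1},y_{n+1}$. We have
\[
(v^5-y_n)(f+gy_n)=(v^5f-\tau zg)+(v^5g-f)y_n.
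\]
Thus $f+gy_n$ lies in $H_{n,m}$ if and only if $f=v^5g$ and
\begin{equation}\label{eq:g}
(v^{10}-\tau z)g=0.
\end{equation}
The element $v^{10}-\tau z$ is homogeneous of degree $10$ in $u,v$. Hence $g=u^{10}v^4$ is a non-zero solution, which proves the first claim. Moreover, $g$ is a solution if and only if each of its homogeneous components in $u,v$ is. To compute the image of $\rho_n$, we may therefore assume that
\[
g=g_0v^4+g_1uv^3+g_2u^2v^2+g_3u^3v+g_4u^4,\qquad g_j\in R_{n+1,m}.
\]
The left side of \eqref{eq:g} is then
\[
(g_4-zg_0)\,u^4v^{10}-z\,(t^5g_0+s^{11}g_1+s^5t^5g_2+t^{11}g_3-g_4)\,u^{10}v^4.
\]
Since $R_{n+1,m}$ is a domain, \eqref{eq:g} is equivalent to
\[
g_4=zg_0,\qquad(t^5-z)g_0+s^{11}g_1+s^5t^5g_2+t^{11}g_3=0.
\]
A given $g_0$ extends to a solution exactly when its class belongs to $H_{n+1,m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By Lemma~\ref{lem:hyp}, we need only show that $\bD$ is not coherent. Suppose that it is. Then $H_{0,\infty}$ is a finitely generated $\bD$-module. It is the direct limit of the $H_{0,m}$, so it is generated by the image $M$ of $H_{0,m}$ for some finite $m\ge1$. Since $M$ is an $R_{0,m}$-module and $\bD$ is generated by $R_{0,m}$ and $R_{m,\infty}$, the set $M$ generates $H_{0,\infty}$ over $R_{m,\infty}$.

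By Lemma~\ref{lem:shift}, the composite $\rho_{m-1}\circ\cdots\circ\rho_0\colon H_{0,\infty}\to H_{m,\infty}$ is an $R_{m,\infty}$-linear surjection onto a non-zero module. But it kills $M$, since its composite with $H_{0,m}\to H_{0,\infty}$ factors through $H_{m,m}=0$. This is a contradiction.
\end{proof}

\begin{remark}
The proof shows that the ideal $(u_0^{11},u_0^5v_0^5,v_0^{11},v_0^5-x)$ is not finitely presented. Condition (N) fails for the primes $(u_0,v_0,\ldots,u_i,v_i)$, which contain $\tau_n$ exactly when $n\le i$.
\end{remark}

\section{The classical divided power algebra}\label{s:classical}

\subsection{One variable}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
The $\pi_n$ come from $\bZ$, so (N) holds. For fixed $h$, every non-zero integer divides the non-zero integer $\pi_{h+1}\cdots\pi_n$ once $n$ is large. Hence (A2) is condition (b), and $\bk_h=\bk\otimes\bQ$ for every $h$. Now apply Theorem~\ref{thm:main}.
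\end{proof}

\begin{example}
If $\bk\otimes\bQ$ is noetherian, then the three notions of coherence coincide for $\bD$. For instance, let $\bk$ be topologically of finite presentation over the ring of integers of $\mathbf{C}_p$. Then $\bk$ is coherent and finitely generated $\bk$-modules have finitely generated $p$-power torsion \cite[\S 7.3]{Bosch}, while $\bk\otimes\bQ$ is affinoid, hence noetherian. Thus $\bD$ is Gr\"obner-coherent.
\end{example}

\subsection{Several variables}

Coherence fails in two variables over $\bZ_{(p)}$ \cite[\S 4.6]{NS}. The obstruction found there leads to a full classification.

\begin{corollary}\label{cor:multi}
Let $r\ge2$. The classical divided power algebra in $r$ variables over $\bk$ is coherent if and only if $\bk\cong\bk'\times\bk''$, where $\bk'$ is coherent and killed by a positive integer, and $\bk''$ is a $\bQ$-algebra such that $\bk''[y_1,\ldots,y_r]$ is coherent.
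\end{corollary}

\begin{proof}
Let $\Gamma_i$ be the algebra in $i$ variables $x_1,\ldots,x_i$, so that $\Gamma_i$ is the one-variable algebra over $\Gamma_{i-1}$. Over $\bk'$, each $\Gamma_i$ is coherent by Theorem~\ref{thm:classical} and induction. Over $\bk''$, it is a polynomial ring. This proves sufficiency.

Suppose that $\Gamma_r$ is coherent. By Theorem~\ref{thm:classical}, the rings $\Gamma_{r-1},\ldots,\Gamma_0=\bk$ are coherent, and the torsion subgroup of $\Gamma_{r-1}/(x_1)$ is killed by some integer $N\ge1$. This quotient contains $(\bk/n\bk)x_1^{[n]}$ for every $n\ge1$, so $N\in n\bk$ for all $n$. Write $N=N^2c$. Then $e=Nc$ is idempotent and $N(1-e)=0$. Since $e\in n\bk$ for all $n$, the ring $e\bk$ is a $\bQ$-algebra. Take $\bk'=(1-e)\bk$ and $\bk''=e\bk$. The ring $\bk''[y_1,\ldots,y_r]$ is a direct factor of $\Gamma_r$, so it is coherent.
\end{proof}

The last condition cannot be weakened to the coherence of $\bk''[y]$: Kim \cite{Kim} has recently constructed, over any field, an algebra $R$ such that $R[y]$ is coherent and $R[y_1,y_2]$ is not.

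\section{Open problems}\label{s:prob}

\noindent{\bf 1.} We do not have a criterion for coherence when (N) fails, and Theorem~\ref{thm:counter} shows that a condition of a new kind is needed. Which admissible sequences in a polynomial ring in countably many variables give coherent GDPA's?

\medskip
\noindent{\bf 2.} Over a noetherian ring, finitely presented $\bD$-modules have finite special resolutions \cite[\S 5]{NS}. Is this true for every coherent GDPA?

\end{document}
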